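# Spectral Pruning of Fully Connected Layers: Keeping a Number of Nodes Linear in the Stable Rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the spectral description of a neural network every node carries an eigenvalue, and experiments indicate that most nodes can be discarded once these eigenvalues are ranked. We prove a worst-case guarantee for pruning through the eigenvalues. Let $r$ bound the stable ranks of the two weight matrices adjacent to a hidden layer. A bias-free ReLU layer admits a ranking of its nodes such that, for every $\varepsilon$, the first $O(r\varepsilon^{-2}\log^5(2/\varepsilon))$ of them, with retuned eigenvalues, reproduce the layer to accuracy $\varepsilon$ on the whole input ball. This count is independent of the width and of the dimensions, and contains no factor $\log r$. It is optimal up to the power of $\log(2/\varepsilon)$ for $\varepsilon\ge r^{-1/2}$. For arbitrary Lipschitz activations and biases, including ELU and tanh, an extra factor $\log\log r$ suffices, and for some activations it is necessary. The upper bounds extend to multiple hidden layers.

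## I. Introduction

Spectral learning parametrizes the transfer operator between two layers by its eigenvalues and eigenvectors [1, 2]. Buffoni, Civitelli, Giambagli, Chicchi and Fanelli [3] used the magnitudes of the trained eigenvalues to rank the hidden nodes. On image benchmarks they removed roughly 60% to 90% of the nodes with little loss of accuracy. Their evidence is experimental. It leaves open how many nodes a given network needs, and what happens on inputs outside the test set.

This paper addresses both questions. The number of nodes needed is governed by the stable rank $\mathrm{sr}(W)=\|W\|_F^2/\|W\|^2$ of the weight matrices. At fixed accuracy, the worst-case answer is $\Theta(r)$ for ReLU and $\Theta(r\log\log r)$ over all Lipschitz activations. The pruned network keeps the original eigenvector entries, and the guarantee holds simultaneously for all inputs in a ball. The results are existence theorems, and no experiments are reported.

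Section II sets the notation and Section III reviews earlier guarantees. Section IV states the results and Section V discusses their scope. The proofs are in the Methods section and the appendices.

## II. Spectral description of the layers

Consider $\ell$ layers, with matrix $W_k$ linking layer $k$ to layer $k+1$. The hidden layers have biases and a 1-Lipschitz activation $\sigma$. The output $F(x)$ is affine in the last hidden layer. Inputs satisfy $|x|\le R$, where $|\cdot|$ is the Euclidean norm. Matrix norms are operator norms unless marked $F$.

In spectral form, the weight from node $j$ to node $i$ is [2, 3]
$$w_{ij}=(\lambda_j^{\rm dep}-\lambda_i^{\rm arr})\,\Phi_{ij},\tag{1}$$
where $\Phi$ is the off-diagonal block of the eigenvector matrix. We set the arrival eigenvalues to zero and work with the departure eigenvalues. Every trained network has this form, with $\Phi=W_k$ and all departure eigenvalues equal to one.

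*Spectral pruning* replaces these eigenvalues by a nonnegative diagonal matrix $\Lambda_k$, so that $W_k$ becomes $W_k\Lambda_k$. Nodes with eigenvalue zero are removed. Biases are reset so that, at $x=0$, the output and the surviving pre-activations are unchanged. For ReLU the new eigenvalues can be moved through the activation to the arrival side, which is the convention of [3].

It is convenient to normalize. Let $b_i$ be the pre-activation at $x=0$ of node $i$ in layer $k$. Put $c_k=R\prod_{j<k}\|W_j\|$ and
$$\sigma_i(t)=\frac{\sigma(b_i+c_kt)-\sigma(b_i)}{c_k}.\tag{2}$$
Then $(F(Rx)-F(0))/c_\ell$ is a bias-free network on the unit ball with matrices $W_k/\|W_k\|$. Its node-dependent activations (2) are 1-Lipschitz and vanish at zero. The same normalization applies to the pruned network.

We speak of the *homogeneous case* when every $\sigma_i$ is positively homogeneous. This covers ReLU and leaky ReLU networks without biases, or with biases counted as weights from a constant unit.

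## III. Existing pruning guarantees

*Data-dependent pruning.* Node scores such as those of [3, 4] are heuristic. The guarantees of [5, 6] refer to a data distribution. Shamir [7] compresses each layer to width of order $r\varepsilon^{-2}\log(\ell r)$, with modified weights and a mean-square error on a fixed sample. His dependence on depth is better than ours, but his bound is not uniform over inputs.

*Uniform compression.* The Maurey–Barron sampling argument [8] has error proportional to $M^{-1/2}\sum_i|a_i||w_i|$, where $M$ is the number of nodes kept and $a_i,w_i$ are the outgoing and incoming weights of node $i$. For normalized matrices this sum can equal $r$, which leads to $r^2/\varepsilon^2$ nodes. The coresets of [9] grow with the input dimension. The regularity argument of [10] gives widths exponential in $\varepsilon^{-2}$. Wang, Wang and Ziyin [11] obtain width $O(\log^{d}(1/\varepsilon))$ in input dimension $d$ for analytic activations, with constants depending on the network. They leave ReLU open.

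*Sparsification of sums.* For the identity activation, the theorem of Batson, Spielman and Srivastava [12] and its stable-rank extension by Cohen, Nelson and Woodruff [13] give $O(r/\varepsilon^2)$ nodes. These are the closest results to ours, and their proofs rely on linearity. Certain nonlinear scalar sums in dimension $d$ have sparsifiers of size $d\varepsilon^{-2}\,\mathrm{polylog}(d/\varepsilon)$ [14]. Recent work removes the logarithms of $d$ for sums of powers $|w_i\cdot x|^p$ with $p\le2$ [15–17]. A hidden layer is vector valued and its terms change sign, so those results do not apply to it.

To our knowledge, no uniform bound linear in $r$ was known for ReLU layers.

## IV. Results

### A. Single hidden layer ($\ell=3$)

Write the normalized layer as
$$A\sigma(Wx)=\sum_{i=1}^N a_i\,\sigma_i(w_i\cdot x),$$
and assume, for some $r\ge1$,
$$\|A\|,\|W\|\le1,\qquad \|A\|_F^2,\|W\|_F^2\le r.\tag{3}$$
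Set $\Theta=2$ in the homogeneous case and $\Theta=2+\log_2r$ otherwise. With an absolute constant $C_0$, define
$$M(r,\varepsilon)=C_0\,\frac r{\varepsilon^2}\,\log^4\!\frac2\varepsilon\;\log\frac\Theta\varepsilon .$$

**Theorem 1.** *Under (3) there is a ranking of the nodes with the following property. For every $\varepsilon\in(0,1/2]$ there is a nonnegative diagonal matrix $\Lambda$, supported on the first $M(r,\varepsilon)$ nodes, such that*
$$\sup_{|x|\le1}|A\Lambda\sigma(Wx)-A\sigma(Wx)|\le\varepsilon .$$
*Moreover, $\|A\Lambda^{1/2}\|^2$ and $\|\Lambda^{1/2}W\|^2$ are at most $1+\varepsilon$. The squared Frobenius norms of these matrices are at most $1+\varepsilon$ times those of $A$ and $W$, respectively.*

Retuning cannot be omitted. Take $N$ identical scalar ReLU nodes with $a_i=w_i=N^{-1/2}$, so that $r=1$. Keeping $M$ of them unchanged leaves error $1-M/N$, whatever the ranking.

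The dependence on $r$ in Theorem 1 is optimal in both cases.

**Theorem 2.** *Let $r$ be an integer.*

*(a) For $r^{-1/2}\le\varepsilon\le1/9$ there is a bias-free ReLU layer satisfying (3) such that any single-hidden-layer network approximating it within $\varepsilon$ on the unit ball has more than $r/(128\varepsilon^2)$ hidden nodes. The approximating network may have arbitrary weights, biases and activation.*

*(b) There are a 1-Lipschitz activation and a constant $c>0$ such that, for all large $r$, some layer with biases satisfies (3) and has the following property. Keeping at most $c\,r\log\log r$ of its nodes forces an error of at least $1/6$, even if the outgoing weights and output biases are refitted.*

### B. Multiple hidden layers ($\ell>3$)

**Theorem 3.** *Consider a network as in Section II with $n=\ell-2$ hidden layers and nonzero weight matrices. Put $r_k=\max\{\mathrm{sr}(W_{k-1}),\mathrm{sr}(W_k)\}$. For every $\varepsilon\in(0,1]$, spectral pruning yields a network $\widetilde F$ with at most $M(r_k,\varepsilon/2n)$ nodes in hidden layer $k$ and*
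$$\sup_{|x|\le R}|\widetilde F(x)-F(x)|\le\varepsilon R\prod_k\|W_k\| .$$

In particular, the predicted class is preserved at every input whose margin exceeds $\sqrt2$ times the right-hand side.

## V. Conclusions

Acting on the eigenvalues reduces any hidden layer to a size set by the stable ranks of its two matrices. For one ReLU layer, in the range of Theorem 2(a), full retraining cannot improve the worst-case count by more than a power of $\log(2/\varepsilon)$.

Several limits should be noted. The ranking in Theorem 1 need not be the magnitude order of the trained eigenvalues, and we give no efficient algorithm for finding it. The constants are large, so the theorems do not account for the particular percentages measured in [3]. We have not determined whether ELU or tanh needs the factor $\log\log r$, nor whether the powers of $\log(2/\varepsilon)$ and the quadratic dependence on depth can be removed.

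## VI. Methods

Below, $C$ denotes absolute constants, and $g$ is uniform on $\{\pm1\}^m$.

Nodes are deleted in rounds by partial colouring, as in the linear theory [18]. A round can fail only if every sign pattern is matched, on most nodes, by some *mixture* of inputs. We exclude this by coding mixtures cheaply.

Describing one input that excites few nodes costs a factor $\log r$, because its location must be specified. In a mixture, many such inputs can be superposed and described by one unordered list, which removes that cost. For homogeneous activations, inputs of all scales can share the list. Otherwise each entry must name one of $O(\log r)$ scales, and this produces the factor $\log\log r$.

The ingredients have classical sources: greedy expansions [19], telescoping of Hilbert norms across scales [20], random superposition as in stable embeddings [21], and hashing with random signs [22]. A related multiscale energy argument appears in [17].

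### A. Coding a mixture

Fix $m\ge r\ge1$. Let $v_k$ be $2m$ vectors in a Euclidean space, indexed by $k=(i,1),(i,2)$ for $i\le m$, such that
$$|v_k|\le1,\qquad\sum_k\langle v_k,z\rangle^2\le\frac mr|z|^2\quad\text{for all }z.\tag{4}$$
Put $\mathcal B=\{z:|z|^2\le r\}$ and $y_i(z)=(\langle v_{i,1},z\rangle,\langle v_{i,2},z\rangle)$.

Call functions $f_1,\dots,f_m:\mathbb R^2\to\mathbb R$ an *admissible family* if $f_i(0)=0$ and
$$|f_i(y)-f_i(y')|\le(|y|_\infty+|y'|_\infty)\,|y-y'|_\infty .$$
Take $\Theta=2$ if all the functions under consideration are positively homogeneous of degree two, and $\Theta=2+\log_2r$ otherwise. For a finitely supported probability measure $\mu$ on $\mathcal B$, put $d_i(\mu)=\mathbb E_\mu f_i(y_i(z))$.

**Proposition 4.** *For every integer $L$ above an absolute constant there is a bounded map $\mu\mapsto\hat d(\mu)\in\mathbb R^m$ such that:*

*(a) for each $\mu$, $|\hat d_i(\mu)-d_i(\mu)|\le CL2^{-L}$ for all but $m/100$ indices $i$;*

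*(b) $\mathbb E_g\sup_\mu|\langle g,\hat d(\mu)\rangle|\le CL^2\sqrt{mr\,(L+\log(\Theta m/r))}$.*

The proof is in Appendix A.

### B. One round of deletion

For a sufficiently large absolute constant $C_1$, let
$$D(\delta)=C_1\delta^{-2}\log^4(2/\delta)\log(\Theta/\delta),\qquad 0<\delta\le1/2 .$$

**Proposition 5.** *Assume (4) and $m\ge rD(\delta)$. Let $f^1,f^2,f^3$ be admissible families and $b^1,b^2\in[0,1]^m$. There is $\xi\in[-1,1]^m$, with at least $m/20$ entries equal to $-1$, such that*
$$\Big|\sum_i\xi_if_i^c(y_i(z))\Big|\le\delta m\quad(z\in\mathcal B,\ c=1,2,3),\qquad|\langle\xi,b^1\rangle|,\ |\langle\xi,b^2\rangle|\le\delta m .$$

*Proof.* Let $T$ be the absolutely convex hull of $b^1,b^2$ and the vectors $(f_i^c(y_i(z)))_{i\le m}$. It is compact. Choose $L\le C\log(2/\delta)$ so that the error in Proposition 4(a) is at most $\delta/2$. Let $\Gamma$ be the absolutely convex hull of $b^1,b^2$ and all the vectors $\hat d(\mu)$ for the three families.

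Each $d\in T$ is an absolutely convex combination of $b^1,b^2$ and six vectors $d(\mu)$, two for each family. Hence some $\hat d\in\Gamma$ is within $\delta/2$ of $d$ outside $0.06m$ coordinates. Proposition 4(b) and the bound $\mathbb E|\langle g,b^j\rangle|\le\sqrt m$ give, for $C_1$ large,
$$\mathbb E_g\sup_{\hat d\in\Gamma}\langle g,\hat d\rangle\le\delta m/4 .\tag{5}$$

We claim that, for some $g$, no $d\in T$ has $d_i=\delta g_i$ on $0.9m$ or more coordinates. Suppose otherwise. Then every $g$ admits $\hat d\in\Gamma$ with $g_i\hat d_i\ge\delta/2$ on at least $0.84m$ coordinates. Let $\kappa(t)$ be $2t/\delta$ clipped to $[-1,1]$. Then $\sum_ig_i\kappa(\hat d_i)\ge0.68m$.

The contraction principle [23, Lemma 26.9] states that applying a $K$-Lipschitz function coordinatewise multiplies an expected supremum such as (5) by at most $K$. It gives $\mathbb E_g\sup_\Gamma\sum_ig_i\kappa(\hat d_i)\le m/2$, a contradiction.

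Fix such a $g$. Following the idea of Eldan and Singh [24], let $\xi$ maximize $\langle g,\xi\rangle$ over
$$[-1,1]^m\cap\{\xi:\langle\xi,d\rangle\le\delta m\text{ for all }d\in T\}.$$
The origin is interior to both sets, so the optimality conditions give $g=\tau d+\nu$. Here $\tau\ge0$, $d\in T$ and $\tau\langle\xi,d\rangle=\tau\delta m$. Also $\nu_i\xi_i\ge0$, with $\nu_i=0$ whenever $|\xi_i|<1$.

It follows that $m\ge\langle g,\xi\rangle\ge\tau\delta m$, so $\tau\delta d\in T$. This vector equals $\delta g_i$ wherever $|\xi_i|<1$. By the choice of $g$, more than $m/10$ entries of $\xi$ are $\pm1$. Since $T$ is symmetric, one of $\pm\xi$ has the required properties. ∎

### C. Proof of Theorem 1

We may assume $A,W\neq0$. Start from $\Lambda=I$ and monitor the error together with the four quantities
$$\|A\Lambda^{1/2}\|^2,\quad\|\Lambda^{1/2}W\|^2,\quad\frac{\|A\Lambda^{1/2}\|_F^2}{\|A\|_F^2},\quad\frac{\|\Lambda^{1/2}W\|_F^2}{\|W\|_F^2}.\tag{6}$$
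Let $n$ be the number of surviving nodes and $m=\lceil n/2\rceil$. Perform a round whenever all quantities in (6) are at most 2 and $m\ge rD(1/2)$. In that round, use the smallest $\delta$ with $m\ge rD(\delta)$.

**A round.** The numbers $\lambda_i(|a_i|^2/\|A\|_F^2+|w_i|^2/\|W\|_F^2)$ sum to at most 4. Select the $m$ surviving nodes for which they are smallest. Each selected number is at most $4/m$. For the selected nodes define
$$v_{i,1}=\sqrt{\frac{m\lambda_i}{4r}}\,(a_i,0),\qquad v_{i,2}=\sqrt{\frac{m\lambda_i}{4r}}\,(0,w_i),\qquad \rho_i=\sqrt{\frac{m\lambda_i}8}.$$
Condition (4) holds. For $|u|,|x|\le1$, the point $z=\sqrt{r/2}\,(u,x)$ lies in $\mathcal B$, and $y_i(z)=\rho_i(a_i\cdot u,\,w_i\cdot x)$.

Apply Proposition 5 with
$$f_i^1(p,q)=p\,\rho_i\sigma_i(q/\rho_i),\qquad f_i^2(p,q)=p^2,\qquad f_i^3(p,q)=q^2,$$
$$b_i^1=\frac{m\lambda_i|a_i|^2}{4\|A\|_F^2},\qquad b_i^2=\frac{m\lambda_i|w_i|^2}{4\|W\|_F^2}.$$
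These families are admissible, and they are homogeneous of degree two in the homogeneous case. Replace $\lambda_i$ by $(1+\xi_i)\lambda_i$ on the selected nodes. We have
$$f_i^1(y_i(z))=\frac m8\,\lambda_i\,(a_i\cdot u)\,\sigma_i(w_i\cdot x),$$
and similarly for $f^2$ and $f^3$. So the error and each quantity in (6) increase by at most $8\delta$. At least $n/40$ nodes are deleted.

**The ranking.** This procedure does not depend on $\varepsilon$. Rank the nodes in reverse order of deletion, placing first those never deleted.

Fix $\varepsilon$ and put $M=M(r,\varepsilon)$. Consider any initial sequence of rounds, all starting with $n>M$, and number them backwards by $t=0,1,\dots$. Round $t$ starts with $n>M(40/39)^t$. Put $\delta_t=10^{-4}\varepsilon(39/40)^{t/4}$. Then
$$D(\delta_t)\le CD(\varepsilon)(40/39)^t,\qquad 8\sum_t\delta_t\le\varepsilon .$$
For $C_0$ large, round $t$ therefore uses some $\delta\le\delta_t$. After these rounds the error is at most $\varepsilon$, and the quantities (6) are at most $1+\varepsilon$. In particular, the procedure cannot stop while $n>M$. The first state with $n\le M$ proves the theorem. ∎

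### D. Proof of Theorem 3

Normalize as in Section II and put $\delta=\varepsilon/2n$. As in [11], we proceed from the output to the input. Set $\Lambda_\ell=I$. For $k=\ell-1,\dots,2$, put $A_k=\Lambda_{k+1}^{1/2}W_k$ and apply Theorem 1, with accuracy $\delta$, to the pair $(A_k/\sqrt{1+\delta},\,W_{k-1})$.

The norm bounds from the preceding application ensure (3) with $r=r_k$. We obtain $\Lambda_k$ with
$$\sup_{|h|\le1}|A_k(\Lambda_k-I)\sigma(W_{k-1}h)|\le\delta(1+\delta),\qquad\|A_k\Lambda_k^{1/2}\|\le1+\delta .$$

Let $F_k$ be the network in which layers $k,\dots,\ell-1$ are pruned. Then $F_\ell=F$ and $F_2=\widetilde F$. In $F_k$ and $F_{k+1}$, layer $k-1$ has the same activity, of norm at most one. Their pre-activations at layer $k+1$, multiplied by $\Lambda_{k+1}^{1/2}$, therefore differ by at most $\delta(1+\delta)$.

Coordinatewise Lipschitz maps do not increase a distance weighted by $\Lambda_j^{1/2}$. Passing to the next weighted pre-activation applies $A_j\Lambda_j^{1/2}$, of norm at most $1+\delta$. Hence $|F_k-F_{k+1}|\le\delta(1+\delta)^n\le2\delta$. Summing over the $n$ hidden layers finishes the proof. ∎

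## References

1. L. Giambagli, L. Buffoni, T. Carletti, W. Nocentini, D. Fanelli, *Machine learning in spectral domain*, Nat. Commun. 12 (2021).
2. L. Chicchi et al., *Training of sparse and dense deep neural networks: fewer parameters, same performance*, Phys. Rev. E 104, 054312 (2021).
3. L. Buffoni, E. Civitelli, L. Giambagli, L. Chicchi, D. Fanelli, *Spectral pruning of fully connected layers*, arXiv:2108.00940.
4. T. He, Y. Fan, Y. Qian, T. Tan, K. Yu, *Reshaping deep neural network for fast decoding by node-pruning*, ICASSP 2014.
5. L. Liebenwein et al., *Provable filter pruning for efficient neural networks*, arXiv:1911.07412.
6. T. Suzuki et al., *Spectral pruning: compressing deep neural networks via spectral analysis and its generalization error*, IJCAI 2020.
7. O. Shamir, *A sample complexity bound for deep neural networks with Frobenius and operator norm constraints*, arXiv:2612.08890.
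8. A. R. Barron, *Universal approximation bounds for superpositions of a sigmoidal function*, IEEE Trans. Inf. Theory 39 (1993).
9. B. Mussay et al., *Data-independent structured pruning of neural networks via coresets*, arXiv:2008.08316.
10. L. Rauchwerger, S. Jegelka, R. Levie, *Neural networks with dense computational graphs are not universal approximators*, arXiv:2602.07618.
11. H.-Y. Wang, M. Wang, L. Ziyin, *Width-independent compressibility of deep neural networks*, arXiv:2608.21752.
12. J. Batson, D. Spielman, N. Srivastava, *Twice-Ramanujan sparsifiers*, SIAM J. Comput. 41 (2012).
13. M. Cohen, J. Nelson, D. Woodruff, *Optimal approximate matrix product in terms of stable rank*, arXiv:1507.02268.
14. A. Jambulapati, J. Lee, Y. Liu, A. Sidford, *Sparsifying generalized linear models*, arXiv:2311.18145.
15. V. Reis, T. Rothvoss, *Linear-size $\ell_1$ sparsifiers*, arXiv:2606.28147.
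16. F. Dai, E. Kosov, *Weighted empirical approximation of $L_p$ norms for $p\in(1,2)$*, arXiv:2612.02223.
17. *Linear-size simultaneous equal-weight sampling discretization in $L_p$ for $0<p\le2$*, arXiv:2612.13781.
18. V. Reis, T. Rothvoss, *Linear size sparsifier and the geometry of the operator norm ball*, SODA 2020.
19. S. Mallat, Z. Zhang, *Matching pursuits with time-frequency dictionaries*, IEEE Trans. Signal Process. 41 (1993).
20. M. Talagrand, *Upper and Lower Bounds for Stochastic Processes*, Springer (2014).
21. G. Pisier, *On the dimension of the $\ell_p^n$-subspaces of Banach spaces, for $1\le p<2$*, Trans. AMS 276 (1983).
22. M. Charikar, K. Chen, M. Farach-Colton, *Finding frequent items in data streams*, ICALP 2002.
23. S. Shalev-Shwartz, S. Ben-David, *Understanding Machine Learning*, Cambridge (2014).
24. R. Eldan, M. Singh, *Efficient algorithms for discrepancy minimization in convex sets*, Random Struct. Algorithms 53 (2018).

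## Appendix A. Proof of Proposition 4

### Step 1. Greedy expansions

Let $J=\lceil\log_2\sqrt r\rceil$. For $z\in\mathcal B$, set $z^j=0$ for $j\ge J$. For each integer $j<J$, obtain $z^j$ as follows. Start at $\zeta=z^{j+1}$. While some $k$ has $|\langle v_k,z-\zeta\rangle|>2^j$, take the first such $k$ and add $\pm2^jv_k$ to $\zeta$, with the sign of that inner product. Call this a *move at level $j$*.

Each move decreases $|z-\zeta|^2$ by at least $4^j$, so the process stops. For every $j$,
$$\max_k|\langle v_k,z-z^j\rangle|\le2^j .$$
Let $n_j$ count the moves at level $j$. Put $\Delta^j=z^j-z^{j+1}$ and $e_j=|z-z^{j+1}|^2-|z-z^j|^2$. Then $4^jn_j\le e_j$ and
$$|\Delta^j|^2=e_j-2\langle\Delta^j,z-z^j\rangle\le e_j+2\cdot4^jn_j\le3e_j .$$
Telescoping gives
$$\sum_j4^jn_j\le r,\qquad\sum_j|\Delta^j|^2\le3r.\tag{7}$$

Fix $\mu$. By (4) and (7), the energies
$$E_i=\sum_{k\in\{(i,1),(i,2)\}}\mathbb E_\mu\Big[\langle v_k,z\rangle^2+\sum_j\langle v_k,\Delta^j\rangle^2\Big]$$
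sum to at most $4m$. Call $i$ *regular* if $E_i\le400$. All but $m/100$ indices are regular.

### Step 2. A Poisson estimator

Let $\chi(t)=\min\{1,(2-t)_+\}$. Define $\varphi_{i,0}(y)=\chi(|y|_\infty)f_i(y)$ and, for $1\le j\le J$,
$$\varphi_{i,j}(y)=\big[\chi(|y|_\infty)-\chi(2|y|_\infty)\big]\,4^{-j}f_i(2^jy).$$
These functions vanish at zero, are bounded by 4, and are $C$-Lipschitz. For $j\ge1$ they vanish on $|y|_\infty\le1/2$. For $|y|_\infty\le2^J$,
$$f_i(y)=\sum_{j=0}^J4^j\varphi_{i,j}(2^{-j}y).$$
Define the *type* of $j$ to be $\min(j,1)$ for homogeneous families, and $j$ otherwise. There are at most $\Theta$ types, and $\varphi_{i,j}$ depends on $j$ only through its type.

For each $j=0,\dots,J$, independently draw a Poisson number of *points*, with mean $4^j$. A point $P$ carries its scale $j$ and three independent marks:

- a sample $z_P\sim\mu$;
- a uniform cube root of unity $\omega_P$;
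- a uniform infinite binary string, its *label*.

For integers $s$, put
$$Y_k(P)=2^{-j}\langle v_k,z_P\rangle,\qquad Y_k^s(P)=2^{-j}\langle v_k,z_P^{j+s}\rangle,\qquad U_k^s=Y_k^s-Y_k^{s+1}.$$
Then $|Y_k-Y_k^s|\le2^s$, and $Y_k^s=0$ for $s\ge J$. A subscript $i$ in place of $k$ denotes the pair of coordinates $(i,1),(i,2)$. The estimator
$$F_i=\sum_P\varphi_{i,j(P)}(Y_i(P))$$
has expectation $d_i(\mu)$.

If $k$ belongs to a regular index, then for all $s$ and all $\tau>0$,
$$\mathbb E\sum_PU_k^s(P)^2\le400,\qquad\mathbb E\,\#\{P:|Y_k(P)|>\tau\}\le C\tau^{-2}.\tag{8}$$
The first bound is immediate from the definition of $E_i$. The second uses $\sum_{j:\,2^j<a}4^j\le\frac43a^2$.

### Step 3. Records and decoding

For $s\ge-L$ put
$$\nu_s=s+2L,\qquad M_s=2^{24\nu_s},\qquad\theta_s=2^{-3L-2s-1}.$$
At step $s$, the *bucket* of a point consists of its type and the first $24\nu_s$ bits of its label. Each bucket at step $s$ is a union of buckets at step $s+1$.

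The *record* $\mathcal R_s$ is an unordered multiset. For each point $P$ and each move of $z_P$ at level $j(P)+s$, it contains one symbol. The symbol lists the bucket of $P$, the root $\omega_P$, the sign of the move, and the index $k'$ used by the move. By (7),
$$\mathbb E|\mathcal R_s|=\sum_j4^j\,\mathbb E_\mu n_{j+s}\le4^{-s}r.\tag{9}$$
For a bucket $h$, the sum $\sum_{P\in h}\omega_PU_k^s(P)$ equals $2^s\sum\pm\omega\langle v_k,v_{k'}\rangle$, taken over the symbols with bucket $h$. It is therefore a function of $\mathcal R_s$.

Let $S_\theta(w)=w(1-\theta/|w|)_+$ be soft thresholding on $\mathbb C$. It is 1-Lipschitz, commutes with rotations, and moves each argument by at most $\theta$. Starting from $B_k^J=0$, define for $s=J-1,\dots,-L$
$$B_k^s[h]=S_{\theta_s}\Big(\sum_{h'\subset h}B_k^{s+1}[h']+\sum_{P\in h}\omega_PU_k^s(P)\Big).$$

The function $\psi(w)=\mathrm{Re}(w^3)/|w|^2$, with $\psi(0)=0$, is 3-Lipschitz. It satisfies $\psi(\omega t)=t$ for real $t$ and $\omega^3=1$. Put
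$$F_i^s=\sum_h\varphi_{i,\mathrm{type}(h)}\big(\psi(B_{i,1}^s[h]),\,\psi(B_{i,2}^s[h])\big).$$
The vector $F^s$ is a fixed function of $(\mathcal R_{s'})_{s'\ge s}$. This function does not depend on $\mu$.

### Step 4. Accuracy of the decoding

We show that, for regular $i$, with probability at least $1-C4^{-L}$,
$$|F_i|\le8L,\qquad|F_i^s-F_i|\le CL2^s\quad(-L\le s\le-3).\tag{10}$$

Fix $k\in\{(i,1),(i,2)\}$ and suppress it. Run the thresholding on each point separately:
$$Z^J=0,\qquad X^s=Z^{s+1}+U^s,\qquad Z^s=S_{\theta_s}(X^s).$$
Since $\theta_{s+1}=\theta_s/4$,
$$|X^s-Y^s|\le\theta_s/3,\qquad|Z^s-Y^s|\le4\theta_s/3.\tag{11}$$

*Few points pass the threshold.* If $Z^s\ne0$, then $|Y^s|>2\theta_s/3$. Put $s_*=-3L-2s-4$, so that $2^{s_*}=\theta_s/8$ and $s-s_*=3(s+L)+4$. We have
$$|Y^s|\le|Y|+\theta_s/8+\sum_{s_*\le s'<s}|U^{s'}| .$$
So either $|Y|$ or the last sum exceeds $\theta_s/4$. By (8), Cauchy–Schwarz and Markov's inequality,
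$$\mathbb E\,\#\{P:Z^s(P)\ne0\}\le C(s+L+1)^2\theta_s^{-2}\le C\,32^{\nu_s}.\tag{12}$$
Also $\min\{|X^s|^2/\theta_s^2,1\}\le\mathbf 1_{Z^{s+1}\ne0}+|U^s|^2/\theta_s^2$. Therefore
$$V_s:=\mathbb E\sum_P\min\{|X^s(P)|^2/\theta_s^2,1\}\le C\,32^{\nu_s}.$$

*Thresholding is almost additive within buckets.* Define
$$I^s[h]=\sum_{P\in h}\omega_PZ^s(P),\qquad e_h^s=S_{\theta_s}\Big(\sum_{P\in h}\omega_PX^s(P)\Big)-I^s[h].$$
Since $S_\theta$ is 1-Lipschitz,
$$\sum_h|B^s[h]-I^s[h]|\le\sum_{h'}|B^{s+1}[h']-I^{s+1}[h']|+\sum_h|e_h^s|.\tag{13}$$
The points in a bucket form a Poisson process. Its contribution to $V_s$ is at most $V_s/M_s$, which is below one for $L$ large. Lemma 6 in Appendix B gives
$$\mathbb E\sum_h|e_h^s|\le CV_s^{3/2}M_s^{-1/2}\le C2^{-4\nu_s}.$$
Sum over $s\ge-L$ and use (13) and Markov's inequality. Outside an event of probability $C2^{-3L}$, the left side of (13) is at most $2^{-L}$ for every $s$ and both choices of $k$.

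*Collisions are rare.* By (12), the expected number of pairs of points that share a bucket at step $s$ and both have $Z_i^s\ne0$ is at most $C\,32^{2\nu_s}/M_s$. The sum over $s$ is at most $C4^{-L}$. If there is no such pair, each $I_i^s[h]$ is zero or equals a single $\omega_PZ_i^s(P)$. On the intersection of these two events,
$$\Big|F_i^s-\sum_P\varphi_{i,j(P)}(Z_i^s(P))\Big|\le C2^{-L}.$$

*Few points contribute.* Let $N_i$ count the points with $j(P)=0$ or $|Y_i(P)|_\infty>1/4$. By (8), $N_i$ is Poisson with bounded mean. Hence $\Pr(N_i>2L)\le Ce^{-2L}\le C4^{-L}$. Also $|F_i|\le4N_i$.

For $-L\le s\le-3$, (11) gives $|Z_i^s-Y_i|_\infty\le2^{s+1}\le1/4$. Points not counted by $N_i$ thus contribute zero at both $Y_i$ and $Z_i^s$. Each remaining point changes its contribution by at most $C2^s$. This proves (10).

### Step 5. Definition of $\hat d$ and part (a)

Put $G^{-3}=F^{-3}$, and $G^s=F^s-F^{s+1}$ for $-L\le s<-3$. On the event (10), $|G_i^s|\le C_2L2^s$ for an absolute constant $C_2$. Let $\widehat G^s$ be $G^s$ clipped coordinatewise to this range. Define
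$$\widehat F=\sum_{s=-L}^{-3}\widehat G^s,\qquad\hat d(\mu)=\mathbb E\widehat F .$$
For regular $i$, the event (10) implies $\widehat F_i=F_i^{-L}$, and so $|\widehat F_i-F_i|\le CL2^{-L}$. We always have $|\widehat F_i|\le CL$, and $\mathbb EF_i^2\le16\,\mathbb EN_i^2\le C$. By Cauchy–Schwarz, the complement of (10) contributes at most $CL2^{-L}$ to $\mathbb E|\widehat F_i-F_i|$. This proves (a).

### Step 6. Part (b)

At step $s$ there are at most $K_s=12\Theta M_sm$ possible symbols. Put $\pi_s=4^{-s}r/K_s\le1/2$. Fix $s\in[-L,-3]$ and give a tuple of records $\mathcal R=(\mathcal R_{s'})_{s\le s'<J}$ the cost
$$\mathrm{cost}(\mathcal R)=\sum_{s'}|\mathcal R_{s'}|\log(1/\pi_{s'}).$$
Summing over the multiplicity of each symbol gives
$$\sum_{\mathcal R}e^{-\mathrm{cost}(\mathcal R)}\le\prod_{s'}(1-\pi_{s'})^{-K_{s'}}\le e^{3\cdot4^{-s}r}.\tag{14}$$
Let $H=L+\log(\Theta m/r)$. We have $\log(1/\pi_{s'})\le C(\nu_{s'}+\log(\Theta m/r))$. By (9), for every $\mu$,
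$$\mathbb E\,\mathrm{cost}(\mathcal R)\le C4^{-s}rH.\tag{15}$$

For $\eta>0$ define
$$Q(g)=\log\sum_{\mathcal R,\pm}\exp\big(\pm\eta\langle g,\widehat G^s(\mathcal R)\rangle-\mathrm{cost}(\mathcal R)\big).$$
This quantity does not depend on $\mu$. Jensen's inequality, the bound $\mathbb E_ge^{\langle g,u\rangle}\le e^{|u|^2/2}$, and (14) give
$$\mathbb E_gQ\le C\eta^2mL^24^s+C4^{-s}r .$$
For every record, $\eta|\langle g,\widehat G^s(\mathcal R)\rangle|\le Q(g)+\mathrm{cost}(\mathcal R)$. Average over the Poisson points and use (15):
$$\mathbb E_g\sup_\mu|\langle g,\mathbb E\widehat G^s\rangle|\le C\eta mL^24^s+C\eta^{-1}4^{-s}rH .$$
The optimal $\eta$ makes the right side at most $CL\sqrt{mrH}$. Summing over fewer than $L$ values of $s$ proves (b). ∎

## Appendix B. Soft thresholding of a Poisson sum

**Lemma 6.** *Let $(X_P)$ be a Poisson process on $\mathbb R$ of finite total intensity. Put $w_P=\omega_PX_P$, with independent uniform cube roots of unity $\omega_P$. If $V=\mathbb E\sum_P\min\{|w_P|^2/\theta^2,1\}\le1$, then*
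$$\mathbb E\Big|S_\theta\Big(\sum_Pw_P\Big)-\sum_PS_\theta(w_P)\Big|\le C\theta V^{3/2}.$$

*Proof.* Call a point *large* if $|w_P|>\theta/2$, and *small* otherwise. The number $n$ of large points is Poisson with mean at most $4V$. It is independent of the sum $\zeta$ of the small points. Over small points, put
$$Q=\sum|w_P|^2,\qquad\Pi=\sum_{P\ne P'}|w_P|^2|w_{P'}|^2 .$$
Then $\mathbb E|\zeta|^2=\mathbb EQ\le\theta^2V$. Since $\mathbb E\omega=\mathbb E\omega^2=0$,
$$\mathbb E(|\zeta|^2-Q)^2=\mathbb E\Pi=(\mathbb EQ)^2\le\theta^4V^2 .$$
If $|\zeta|>\theta$, then either $|\zeta|^2-Q>\theta^2/2$ or $Q>\theta^2/2$. The second alternative implies $\Pi\ge Q(Q-\theta^2/4)\ge\theta^4/8$. Markov's inequality gives $\Pr(|\zeta|>\theta)\le12V^2$. By Cauchy–Schwarz, $\mathbb E|S_\theta(\zeta)|\le C\theta V^{3/2}$.

The modulus in the lemma equals $|S_\theta(\zeta)|$ when $n=0$. It is at most $|\zeta|$ when $n=1$, and at most $|\zeta|+(n+1)\theta$ when $n\ge2$. Its expectation is therefore at most
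$$\mathbb E|S_\theta(\zeta)|+\Pr(n\ge1)\,\mathbb E|\zeta|+\tfrac32\theta\,\mathbb E[n(n-1)]\le C\theta V^{3/2}.\qquad∎$$

## Appendix C. Proof of Theorem 2

**(a)** Let $q$ be the largest even integer with $32q<\varepsilon^{-2}$. Then $2\le q<2r$ and $q\ge1/(64\varepsilon^2)$. Take a $q$-regular graph on $2r$ vertices. It has $N=rq$ edges.

Assign to each edge $\{\alpha,\beta\}$ a ReLU node with incoming weight $(e_\alpha+e_\beta)/\sqrt{2q}$, and take $A=q^{-1/2}I_N$. Condition (3) holds.

Let $x=\epsilon/\sqrt{2r}$, with $\epsilon$ uniform on $\{\pm1\}^{2r}$. The output coordinate of the edge $\{\alpha,\beta\}$ is
$$\frac{1+\epsilon_\alpha+\epsilon_\beta+\epsilon_\alpha\epsilon_\beta}{4q\sqrt r}.$$
The products $\epsilon_\alpha\epsilon_\beta$ are orthonormal, and orthogonal to the other terms. So the output covariance is at least $I_N/(16q^2r)$.

A network with $M$ hidden nodes takes its values in an affine subspace of dimension at most $M$. For $M\le N/2$, its mean-square error is therefore at least
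$$\frac{N-M}{16q^2r}\ge\frac1{32q}>\varepsilon^2 .$$
Hence $M>rq/2\ge r/(128\varepsilon^2)$.

**(b)** For an integer $q\ge1$, list the subsets of $\{1,\dots,q\}$ as $E_1,\dots,E_J$, where $J=2^q$. Put $t_j=3^{-j}/\sqrt q$. For $\gamma\le q$, let $\sigma_{q,\gamma}$ be the piecewise linear function that vanishes outside $(0,1)$ and interpolates
$$\sigma_{q,\gamma}(t_j)=\tfrac23\,t_j\,\mathbf 1_{\gamma\in E_j}.$$
It is 1-Lipschitz. Place translates of all these functions on disjoint unit intervals. This defines one 1-Lipschitz activation, from which a bias selects any $\sigma_{q,\gamma}$.

Given $r$, take the largest $q$ with $2J\cdot9^J\le r$. Then $q\ge c\log\log r$ for some absolute $c>0$ and all large $r$. Use nodes $(\alpha,\gamma)$ with $\alpha\le r$ and $\gamma\le q$. Give them incoming and outgoing weights $e_\alpha/\sqrt q$ and activation $\sigma_{q,\gamma}$. Condition (3) holds with equality.

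Suppose at most $rq/4$ nodes are kept. Then at least $r/2$ indices $\alpha$ lose at least $q/2$ of their nodes. Among these indices, at least $r/(2J)\ge9^J$ have the same deleted set $E_j$.

Let $x$ equal $3^{-j}$ on $9^j$ of them and zero elsewhere, so that $|x|=1$. Every surviving node has activity zero both at $x$ and at the origin. The pruned network thus gives the same output at these two inputs, whatever its outgoing weights and output biases. The original outputs differ in norm by $2|E_j|/(3q)\ge1/3$. At one of the two inputs, the error is at least $1/6$. ∎
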